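\documentclass[pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\dt}{\partial_\theta}
\newcommand{\dk}{\partial_\kappa}

\begin{document}

\title{Exact Floquet condensates of driven bosonic mixtures with generic
interactions and their quasienergy at the infinite-particle-number limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodically driven mixtures of any number of bosonic species, with finitely
many modes and arbitrary interactions in the mean-field scaling, are studied at
large particle number $N$. No solvability is assumed. We prove that a stable
periodic mean-field solution typically carries, for all large $N$, an
{\it exact} many-body Floquet state which is $100\%$ condensed. Its reduced
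density matrices approach the mean-field ones at the rate $1/N$, its variances
are given by Bogoliubov theory, and its quasienergy has a complete expansion in
$1/N$ that starts with the mean-field value. For a weakly or rapidly driven
nondegenerate ground state this holds at all frequencies outside a set of
Hausdorff dimension zero. At arbitrary driving strength it holds for almost
every drive and all of its strongly stable orbits. A steered two-mode condensate
shows that the exceptional frequencies can be dense and uncountable. We also
show that the mismatch of many-body and mean-field quasienergies reported for
the driven harmonic-interaction model for mixtures is due to an omitted term.
\end{abstract}

\maketitle

\section{Introduction}

Periodic driving is a standard way of controlling ultracold atoms
\cite{Eckardt}. The stationary states of a driven system are its Floquet states,
the eigenfunctions of the Floquet Hamiltonian in an extended Hilbert space
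\cite{Sambe}. It is natural to ask whether a Floquet state of many interacting
bosons can be a Bose-Einstein condensate.

For ground states the infinite-particle-number limit is well understood.
Condensation, Bogoliubov theory, and expansions to all orders have been
established \cite{LS,LNSS,BPS}, and there are corresponding results for mixtures
\cite{Alon17,MNO}. These works rely on minimizing the energy. Quasienergies,
however, are defined modulo the driving frequency and become dense as $N$ grows,
so a condensate can hybridize with highly excited states \cite{HKK}. Results on
time evolution \cite{BPPS} have errors that grow with time and do not determine
Floquet eigenstates.

Alon \cite{Alon20} solved a driven two-species mixture with harmonic traps and
interactions. He proved that its ground Floquet state is $100\%$ condensed, and
concluded that its quasienergy per particle generally does not tend to the
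mean-field value. In that model the drive only displaces the static ground
state, and nothing hybridizes. Beyond such reducible models the evidence known
to us is numerical. For a driven dimer, Gertjerenken and Holthaus \cite{GH}
argued that avoided crossings destroy the mean-field limit. Seligmann and
Holthaus \cite{SH} found a highly coherent Floquet state on a stable orbit for
$N=10^4$. They surmised that this extends to other systems, while expecting
tunneling to make such condensates ultimately metastable.

In this work we prove that exact Floquet condensates exist for mixtures with any
number of species and general interactions, provided the number of modes is
finite. This includes Bose-Hubbard mixtures on any finite lattice. We obtain
their density matrices, variances, and quasienergies, show that a small
exceptional set of parameters is unavoidable, and correct the quasienergy
comparison of Ref.~\cite{Alon20}.

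Approximate eigenstates on stable orbits are classical \cite{Ralston}, and so is
the fact that they need not be close to true eigenstates \cite{Arnold}.
Controlling levels through their motion in a parameter goes back to Wegner
\cite{Wegner} and, for approximate eigenstates, to Hassell \cite{Hassell}. In
this way Gomes and Hassell \cite{GoHa} obtained subsequences of eigenfunctions
with positive mass on invariant tori of autonomous systems. Our main step is a
lower bound, uniform in $N$, on the velocity of every competing quasienergy
relative to that of the condensate. It yields full mass for all large $N$.

Section~\ref{HIM} revisits the harmonic model. Section~\ref{GEN} derives the
general theorem under a monotonicity condition, which Sec.~\ref{REG} verifies in
three driving regimes. Section~\ref{STEER} treats a steered condensate, and
Sec.~\ref{SUM} concludes. Two appendices contain the operator estimates and the
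velocity bound. Throughout, $\hbar=1$ and an overline denotes the average over a
period.

\section{The quasienergy of the driven harmonic-interaction model for mixtures}
\label{HIM}

Consider $N_s$ bosons of mass $m_s$, $s=1,2$, in a harmonic trap of frequency
$\omega$, with interspecies interaction $\lambda_{12}(x_{1,j}-x_{2,k})^2$ and
translation-invariant intraspecies interactions. Call the static Hamiltonian
$\hat H_0$, and drive species $s$ by the force $f_s\cos\omega_Lt$. Off
resonance, the classical Lagrangian
\begin{equation}
\mathcal L=\sum_sN_s\Big[\frac{m_s}{2}(\dot x_s^2-\omega^2x_s^2)
+f_sx_s\cos\omega_Lt\Big]-\lambda_{12}N_1N_2(x_1-x_2)^2
\end{equation}
has a periodic solution $x_s(t)=A_s\cos\omega_Lt$. Following
Refs.~\cite{Husimi,Dobson}, let
$\hat D=\prod_{s,j}e^{-ix_s(t)\hat p_{s,j}}e^{im_s\dot x_s(t)\hat x_{s,j}}$.
On conjugating with $\hat D$, the terms linear in the positions and momenta
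cancel by the equations of motion, and
\begin{equation}\label{disp}
\hat D^\dagger[\hat H(t)-i\partial_t]\hat D=\hat H_0-i\partial_t-\mathcal L(t).
\end{equation}
The ground state of $\hat H_0$, of energy $E_0$, thus gives the quasienergy
$\mathcal E_F=E_0-\overline{\mathcal L}$.

The same operator maps the static mean-field state, of energy $E_0^{GP}$, to the
periodic mean-field state of Ref.~\cite{Alon20}, up to a periodic phase. By
(\ref{disp}), the expectation value of the Floquet Hamiltonian in the extended
Hilbert space is $N\varepsilon_F^{GP}=E_0^{GP}-\overline{\mathcal L}$. Hence,
for every $N$ and all forces,
\begin{equation}\label{corr}
\mathcal E_F-N\varepsilon_F^{GP}=E_0-E_0^{GP}.
\end{equation}
For harmonic intraspecies interactions, in the notation of Ref.~\cite{Alon20},
the right-hand side is
$\frac12\{\sum_s[(N_s-1)\Omega_s-N_s\Omega_{s,GP}]+\Omega_{12}+\omega\}$.
It is bounded, since $\Omega_s-\Omega_{s,GP}=O(1/N)$. The two quasienergies per
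particle therefore {\it do} coincide in the limit.

The origin of the reported difference is seen from
\begin{equation}
\overline{\mathcal L}=\frac14\sum_sN_sf_sA_s
=\frac{\omega^2-\omega_L^2}{4}\sum_sN_sm_sA_s^2
+\frac{\lambda_{12}N_1N_2}{2}(A_1-A_2)^2,
\end{equation}
where both equalities use the equations of motion. The last formula of
appendix B of Ref.~\cite{Alon20} lacks the final term. The sum of the
quasichemical potentials counts the interaction energy twice, and the part
$\lambda_{12}N_1N_2[x_1(t)-x_2(t)]^2$ of that energy was not subtracted.

\section{The driven mixture with generic interactions}\label{GEN}

\subsection{Mean-field solution and its fluctuations}

Species $s=1,\dots,S$ now consists of $N_s=c_sN$ bosons in $d_s+1\ge2$ modes,
with annihilation operators $a_{s0},\dots,a_{sd_s}$. The fractions $c_s>0$ are
fixed rationals, and $N$ is such that all $N_s$ are integers. The Hilbert space
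$\mathcal H_N$ has dimension at most $(N+1)^d$, where $d=\sum_sd_s$.

A {\it symbol} is a real polynomial $p$ in the amplitudes $z_{sj},z_{sj}^*$ that
is invariant under each phase change $z_s\to e^{i\alpha}z_s$. It defines the
normally ordered operator $\hat p=N:\!p(a/\sqrt N)\!:$ on $\mathcal H_N$.
Families of symbols are taken smooth, of bounded degree, and $2\pi$-periodic in
$\theta=\omega_Lt$. The Hamiltonian is $\hat E$, where
\begin{equation}\label{ham}
E(\theta,z)=\sum_s\langle z_s,h_s(\theta)z_s\rangle+\frac12\sum_{s,s'}
\langle z_s\otimes z_{s'},w_{ss'}(\theta)\,z_s\otimes z_{s'}\rangle
\end{equation}
with arbitrary Hermitian $h_s$ and $w_{ss'}$. Put $\tau=1/\omega_L$. In units of
$\omega_L$ the Floquet Hamiltonian is $\tau\hat E-i\dt$, acting on periodic
functions with the scalar product
$\av{u,v}=\overline{\langle u(\theta),v(\theta)\rangle}$.

The Gross-Pitaevskii equations $i\dt z=\tau\,\partial E/\partial z^*$ define a
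flow on the compact manifold $\cM=\{|z_s|^2=c_s\}/\text{phases}$. Let $\tau$ and
$E$ depend smoothly on a parameter $\kappa$ in an open interval $I$, and take a
smooth family of $2\pi$-periodic orbits on $\cM$. Complex vector bundles over a
cylinder are trivial. We can therefore write
$z_s(\theta)=\sqrt{c_s}\phi_s(\theta)$ with periodic orbitals, and choose smooth
periodic unitaries $R_s$ that map mode $0$ to $\phi_s$. With $R=\bigoplus_sR_s$
and $\hat R=\bigotimes_sR_s^{\otimes N_s}$,
\begin{align}
&\hat R^\dagger(\tau\hat E-i\dt)\hat R=N\varepsilon_0+K_N,\qquad
K_N=\hat g-i\dt,\nonumber\\
&g=\tau E(\theta,Rz)-i\langle z,R^\dagger\dt R\,z\rangle-\varepsilon_0,\qquad
\varepsilon_0=\overline{\tau E(\theta,z(\theta))
-i\langle z(\theta),\dt z(\theta)\rangle}.\label{frame}
\end{align}
Here $\omega_L\varepsilon_0$ is the mean-field quasienergy per particle. In this
frame the orbit is the point $o$ at which only the modes $0$ are occupied. Call
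a symbol {\it centered} if its value and its differential on $\cM$ vanish at
$o$. The differential of $g$ vanishes because $o$ is a solution. Multiplying $R$
by a common periodic phase makes $g(\theta,o)=0$, so $g$ is centered.

Near $o$ we use the canonical coordinates $\zeta\in\mathbb C^d$ given by
$z_s=(\sqrt{c_s-|\zeta_s|^2},\zeta_s)$. The symbol
$|\zeta|^2=\sum_{s}\sum_{j\ge1}|z_{sj}|^2$ is defined on all of $\cM$, and its
operator is the number $\cN$ of depleted particles. As in Ref.~\cite{LNSS}, we
regard $\mathcal H_N$ as a subspace, with projector $\Pi_N$, of the Fock space
of the $d$ modes $b_{sj}=a_{sj}$, $j\ge1$. Appendix~\ref{APPA} proves three
facts, with constants that are locally uniform in the symbols.

(F1) $\|\hat p\|\le CN$, and
$i[\hat g,\hat y]=\widehat{\{y,g\}}+\sum_{k\ge1}N^{-k}\hat r_k$ with finitely
many symbols $r_k$. Here $\{y,g\}$ is the derivative of $y$ along the flow of
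$g$.

(F2) There are polynomials $\hat p^{(l)}$ in $b,b^\dagger$, of degree at most
$l+2$ and parity $(-1)^l$, such that for every $l_0$ and a suitable $k$
\begin{equation}\label{exp}
\Big\|\hat p\,\Pi_Nv-\sum_{l=-2}^{l_0}N^{-l/2}\hat p^{(l)}v\Big\|
\le CN^{-(l_0+1)/2}\|(\cN+1)^kv\|.
\end{equation}
One has $\hat p^{(-2)}=p(o)$. The operators $\hat p^{(-1)}$ and, up to a
constant, $\hat p^{(0)}$ are the linear and quadratic Taylor terms of $p$ with
$\zeta$ replaced by $b$.

(F3) If $p\ge0$ on $\cM$, then $\hat p\ge-C$.

Thus $\hat g^{(0)}$ is the Bogoliubov Hamiltonian of the orbit. We assume that
the orbit is {\it strongly stable}: the linearized flow is bounded and stays
bounded under small periodic quadratic perturbations of its Hamiltonian. By the
Krein-Gel'fand-Lidskii theorem \cite{YS}, this means that all multipliers lie on
the unit circle and have definite Krein signature. The multipliers of positive
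signature then define a positive Lagrangian subspace, which the flow transports
periodically and which depends smoothly on parameters. It is the image of the
standard such subspace under a unique positive symplectic matrix. Let
$V(\kappa,\theta)$ be the squeezing operator that implements this matrix. It is
periodic and acts smoothly on vectors with all moments of $\cN$ finite
\cite{Folland}. After multiplying $V$ by a periodic phase,
\begin{equation}\label{K0}
K_0\equiv V^\dagger(\hat g^{(0)}-i\dt)V
=\varepsilon_1+b^\dagger m(\theta)b-i\dt,
\end{equation}
with a real number $\varepsilon_1(\kappa)$ and a Hermitian matrix $m$. We call
$V|0\rangle$ the Floquet-Bogoliubov vacuum. Denote the eigenvalues of $m-i\dt$
by $\nu_j+\mathbb Z$, $j=1,\dots,d$.

Finally, call the family {\it monotone} if there are centered symbols
$y(\kappa,\theta)$ and a constant $\gamma>0$ such that
\begin{equation}\label{mono}
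q\equiv\dk g+\dt y+\{y,g\}\ \ge\ \gamma|\zeta|^2\qquad\text{on }\cM.
\end{equation}
The average of $\dk\hat g$ in a Floquet state is the velocity of its
quasienergy, and a total time derivative does not change this average. Condition
(\ref{mono}) says, at the mean-field level, that the condensate has the smallest
velocity. We assume it for the rest of this section.

\subsection{Many-body solution}

Appendix~\ref{APPB} shows that the $\nu_j$, labeled continuously, increase
strictly with $\kappa$. Fix $n\ge4$, and let $I_n$ be the set of $\kappa$ with
$k\cdot\nu\notin\mathbb Z$ for all $k\in\mathbb N_0^d$ such that
$1\le\sum_jk_j\le6n$. Since the $k_j$ are nonnegative, $I\setminus I_n$ is
discrete. The following estimates are uniform in $\theta$ and in $\kappa$ on a
compact interval $J\subset I_n$.

We begin with an approximate solution. On periodic functions with $\cN\le6n$, the
kernel of $K_0-\varepsilon_1$ is spanned by $\xi_0=|0\rangle$, and the inverse
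on its complement is smooth in $\kappa$. With $G_j=V^\dagger\hat g^{(j)}V$,
solve successively for $l=1,\dots,2n$
\begin{equation}\label{RS}
(K_0-\varepsilon_1)\xi_l=\sum_{j=1}^l(\sigma_j-G_j)\xi_{l-j},\qquad
\sigma_l=\sum_{j=1}^l\av{\xi_0,G_j\xi_{l-j}},\qquad \av{\xi_0,\xi_l}=0.
\end{equation}
The choice of $\sigma_l$ makes the right-hand side orthogonal to $\xi_0$. By
induction, $\xi_l$ has $\cN\le3l$ and parity $(-1)^l$, and $\sigma_l=0$ for odd
$l$. Put $\varepsilon_{k+1}=\sigma_{2k}$ for $k\ge1$, and
\begin{equation}
\psi^0=\Pi_NV\sum_{l=0}^{2n}N^{-l/2}\xi_l,\qquad
\Lambda_N=\sum_{k=0}^n\varepsilon_{k+1}N^{-k}.
\end{equation}
By (F2), applied to $g$ and $\dk g$, the residual $r^0=(K_N-\Lambda_N)\psi^0$
and its $\kappa$-derivative are $O(N^{-n-1/2})$. Moreover,
\begin{equation}
\dt\|\psi^0\|^2=-2\,\mathrm{Im}\langle\psi^0,r^0\rangle
-2\|\psi^0\|^2\,\mathrm{Im}\Lambda_N.
\end{equation}
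Averaging shows that the $\varepsilon_k$ are real. The same identity then shows
that normalizing at each time does not spoil the residual. For
$\psi=\psi^0/\|\psi^0\|$ and $r=(K_N-\Lambda_N)\psi$ we have
\begin{equation}\label{quasi}
\|r\|+\|\dk r\|\le CN^{-n},\qquad \|\dk\psi\|\le C,\qquad
\|\psi-V|0\rangle\|\le CN^{-1/2}.
\end{equation}

It remains to exclude hybridization. Since $\|\psi(\theta)\|=1$, the number
$\langle\psi,r\rangle$ is real. Define at each time the Hermitian operators
\begin{equation}
P=|\psi\rangle\langle\psi|,\qquad
X=|r\rangle\langle\psi|+|\psi\rangle\langle r|-\langle\psi,r\rangle P.
\end{equation}
Then $X\psi=r$ and $\|X\|+\|\dk X\|\le CN^{-n}$. The operator $K_N-\Lambda_N-X$
has the exact eigenfunctions $e^{ik\theta}\psi$, with eigenvalues
$k\in\mathbb Z$, and commutes with $P$. We move these levels away from zero by
setting
\begin{equation}
L_N=K_N-\Lambda_N-X+\tfrac12P.
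\end{equation}
A normalized eigenfunction $u$ of $L_N$ with eigenvalue in $(-\frac12,\frac12)$
is orthogonal to $\psi$ at every time. Appendix~\ref{APPB} proves that, for
large $N$ and all $\kappa\in J$, every such $u$ obeys
\begin{equation}\label{vel}
\av{u,(\dk L_N)u}\ge\gamma/2.
\end{equation}

The spectrum of $L_N$ has $\dim\mathcal H_N$ eigenvalues per unit interval.
Label them continuously in increasing order. They are Lipschitz in $\kappa$ with
constant $CN$, so at most $CN^{d+1}$ of them meet the window
$[-N^{-n/2},N^{-n/2}]$ as $\kappa$ runs through $J$. By first-order perturbation
theory, degenerate or not \cite{Kato}, the derivative of a branch is almost
everywhere of the form $\av{u,(\dk L_N)u}$. By (\ref{vel}), each branch
therefore passes through the window at most once, during an interval of length
at most $4N^{-n/2}/\gamma$.

Let $Z_n\subset I_n$ be the set of $\kappa$ at which the window contains an
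eigenvalue for infinitely many $N$. The sum $\sum_NN^{d+1-\alpha n/2}$ converges
for $\alpha>2(d+2)/n$. Exhausting $I_n$ by countably many intervals $J$, we find
that $Z_n$ has Hausdorff dimension at most $2(d+2)/n$. Consequently
\begin{equation}\label{Z}
Z=\bigcup_n(I\setminus I_n)\ \cup\ \bigcap_{n_0}\bigcup_{n\ge n_0}Z_n
\end{equation}
has Hausdorff dimension zero.

Fix $\kappa\notin Z$ and any sufficiently large $n$. For all large $N$, zero is
a simple eigenvalue of $K_N-\Lambda_N-X$, at distance at least $N^{-n/2}$ from
the rest of the spectrum. Restoring $X$, we obtain a simple eigenvalue
$\lambda_N$ and a normalized eigenfunction $u_N$ of $K_N$ with
\begin{equation}\label{exact}
\lambda_N=\Lambda_N+O(N^{-n}),\qquad u_N=\psi+O(N^{-n/2}).
\end{equation}
The second estimate holds at first in the extended norm. It is uniform in time,
because $(K_N-\lambda_N)(u_N-\psi)=O(N^{-n})$ at every time, so that
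$\|u_N(\theta)-\psi(\theta)\|$ varies by $O(N^{-n})$. The eigenfunctions
obtained from two values of $n$ are both close to $V|0\rangle$ and hence not
orthogonal. They thus agree up to a phase for large $N$.

\subsection{The limit of an infinite number of particles}

Let $p$ be any symbol, and write $p_R(z)=p(Rz)$. By (F1), (F2), and
(\ref{exact}),
\begin{equation}
[\hat p_R-Np(z(\theta))]u_N=\sqrt N\,\hat p_R^{(-1)}V|0\rangle+O(1).
\end{equation}
The first term on the right is orthogonal to $V|0\rangle$ by parity. Taking the
scalar product with $u_N$ shows that the expectation value of $\hat p$ in
$\hat Ru_N$ is $Np(z(\theta))+O(1)$. Taking the norm gives the variance. The
entries of the reduced density matrices are expectation values of monomials. We
have proved the following.

\begin{theorem}\label{T1}
Consider a monotone family of strongly stable periodic orbits, and let $\kappa$
lie outside the set $Z$ of Hausdorff dimension zero. For all sufficiently large
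$N$ there is an exact nondegenerate Floquet state
$\Psi_N=e^{-i\mathcal E_Ft}\hat Ru_N$ such that, uniformly in time:

(i) $\|u_N-V|0\rangle\|=O(N^{-1/2})$.

(ii) For every $k$,
\begin{equation}
\mathcal E_F/\omega_L=N\varepsilon_0+\varepsilon_1+\varepsilon_2N^{-1}+\dots
+\varepsilon_kN^{1-k}+O(N^{-k}).
\end{equation}

(iii) For all fixed $k_1,\dots,k_S$, the trace-one reduced density matrix of
$k_s$ bosons of each species $s$ equals
$\bigotimes_s(|\phi_s\rangle\langle\phi_s|)^{\otimes k_s}+O(1/N)$.

(iv) For every symbol $p$, the variance satisfies
$\frac1N\Delta^2_{\hat p}\to\|\hat p_R^{(-1)}V|0\rangle\|^2$.
\end{theorem}

When these conclusions hold we say that the orbit {\it carries a Floquet
condensate}. Property (i) fixes the representative of $\mathcal E_F$ modulo
$\omega_L$, without which a quasienergy per particle would have no meaning. By
(iii), the number of depleted particles stays bounded. The mean-field variance
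is (iv) with $V$ removed, so the two variances can differ in the limit, as they
do in Ref.~\cite{Alon20}. Finally, a system prepared in
$\hat R\,\Pi_NV|0\rangle$ remains within $O(N^{-1/2})$ of $\Psi_N$ for {\it all}
times, by (i) and unitarity. Tunneling does not deplete it.

\section{Weak, rapid, and strong driving}\label{REG}

We now verify (\ref{mono}) in three regimes. On $\cM$, $|\zeta|$ is comparable
to the distance from $o$. A centered symbol that is small in $C^2(\cM)$ is
therefore bounded by a small multiple of $|\zeta|^2$, and (\ref{mono}) survives
such perturbations. We say that a symbol has a {\it nondegenerate ground state}
if it has a unique minimizer on $\cM$, with positive-definite Hessian. If that
minimizer is $o$, the symbol exceeds its minimum by at least $2\gamma|\zeta|^2$
for some $\gamma>0$.

First let $E=E^0+fW(\theta)$, where the static symbol $E^0$ has a nondegenerate
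ground state with Bogoliubov frequencies $\omega_j$. Take $\kappa=\tau$ in a
compact interval on which $\tau(\omega_j+\omega_k)\notin\mathbb Z$ for all
$j,k$. At $f=0$ the minimizer is then strongly stable, and no multiplier equals
one. For small $f$ the implicit function theorem continues it to a strongly
stable periodic orbit, smooth in $(\tau,f)$. Choose $R$ smoothly, with $R=1$ at
$f=0$. The symbol $\partial_\tau g$ is centered and equals $E^0-E^0(o)+O(f)$.
Thus (\ref{mono}) holds with $y=0$. The velocity is in this case the mean
energy, the quantity by which Floquet ground states are ordered in
Ref.~\cite{MSB}.

Next let the amplitude be arbitrary, and suppose that $\overline E$ has a
nondegenerate ground state. In a chart, the period map minus the identity,
divided by $2\pi\tau$, extends smoothly to $\tau=0$. There it is the Hamiltonian
vector field of $\overline E$. The implicit function theorem gives an orbit that
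is smooth in $\tau$ and tends to the minimizer. Choose $R=1$ at $\tau=0$. Then
$g=\tau g_1$, where $g_1$ is smooth and centered. By (\ref{frame}), its value
$g_0$ at $\tau=0$ satisfies $\overline{g_0}=\overline E-\overline E(o)$. For
small $\tau>0$, the logarithm of the linearized period map is generated by a
small positive-definite quadratic form, so the orbit is strongly stable. With
$\kappa=\tau$ and
\begin{equation}
y(\theta)=-\int_0^\theta[g_0(\theta')-\overline{g_0}]\,d\theta'
\end{equation}
we get $q=\overline E-\overline E(o)+O(\tau)$, and (\ref{mono}) holds again.

Finally, fix any frequency and any interactions. Let the one-body drive
$h=(h_s(\theta))$ be random, with independent real Fourier coefficients that
have densities, and almost surely smooth. This includes arbitrarily small random
perturbations of any given smooth drive. We use the $C^\infty$ topology.

Take a drive $h^0$ and any of its strongly stable orbits. The orbit has a
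locally unique, strongly stable continuation that is smooth in $h$. Choose $R$,
up to its common phase, as a smooth function of this orbit. The direction
$\delta h^0_s=1-|\phi_s\rangle\langle\phi_s|$ adds the centered symbol
$\kappa\tau|\zeta|^2$ to $g$. It leaves the orbit in place and gives
$\dk g=\tau|\zeta|^2$. The derivative of $g$ is continuous in the base point and
in the direction. Hence there are a trigonometric polynomial $\delta h$ near
$\delta h^0$ and a convex neighborhood $\mathcal U$ of $h^0$ such that every
line $h+\kappa\,\delta h$ is monotone within $\mathcal U$, with $y=0$.

The conditions that define (\ref{Z}) involve only the drive, not the line. They
define a Borel subset of $\mathcal U$, since $\nu_j$ and $L_N$ depend
continuously on $h$. This subset meets every such line in a null set. Condition
on the Fourier coefficients beyond the degree of $\delta h$. The remaining ones
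have a joint density, so by Fubini's theorem the subset has probability zero.
The pairs formed by a drive and the initial point of a strongly stable orbit
make up a separable metric space. Countably many continuations therefore cover
all of them. Theorem~\ref{T1} now gives the following.

\begin{theorem}\label{T2}
(a) Let $E=E^0+fW(\theta)$, where $E^0$ has a nondegenerate ground state. Fix a
compact interval of frequencies on which
$\omega_j+\omega_k\notin\omega_L\mathbb Z$ for all $j,k$. There is $f_0>0$ such
that, for each $|f|<f_0$, the orbit emerging from the ground state carries a
Floquet condensate for all $\omega_L$ in the interval outside a set of Hausdorff
dimension zero.

(b) Let $\overline E$ have a nondegenerate ground state. There is $\omega_*$
such that the orbit emerging from it carries a Floquet condensate for all
$\omega_L>\omega_*$ outside a set of Hausdorff dimension zero.

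(c) For any frequency, any interactions, and a random drive as above, almost
surely every strongly stable $2\pi$-periodic orbit carries a Floquet condensate.
\end{theorem}

The thresholds $f_0$ and $\omega_*$ do not depend on $N$, although the drive and
the many-body bandwidth are of order $N$. Part (c) needs no ground state and
includes resonance-induced orbits surrounded by chaotic motion.

\section{Angular momentum and exceptional frequencies of a steered two-mode
condensate}\label{STEER}

Consider one species in two modes of angular momenta $0$ and $1$, so that
$\hat L_Z=a_1^\dagger a_1$, steered by a rotating force:
\begin{equation}\label{dimer}
\hat H=\hat L_Z+\frac1N\hat L_Z(\hat L_Z-1)
+f\big(e^{-i\theta}a_1^\dagger a_0+e^{i\theta}a_0^\dagger a_1\big),\qquad
\frac54\le\omega_L\le\frac74.
\end{equation}
With $x=|z_1|^2$ we have $E^0=x+x^2$ and $\omega_1=1$, so Theorem~\ref{T2}(a)
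applies for small $f>0$. The rotation $e^{-i\theta\hat L_Z}$ turns
(\ref{dimer}) into the static operator $\hat p$ with symbol
\begin{equation}
p=(1-\omega_L)x+x^2+2f\rho\cos\alpha,\qquad \rho=\sqrt{x(1-x)},
\end{equation}
where $\alpha$ is the relative phase, conjugate to $x$. The orbit is the
nondegenerate local maximum of $p$ near $x=0$. Denote the values there by $p_*$
and $\rho_*$. At this point $p_{\alpha\alpha}=-2f\rho_*$, $p_{x\alpha}=0$, and
$p_{xx}=2-f/(2\rho_*^3)$. Outside the exceptional set, Theorem~\ref{T1}(iv)
gives
\begin{equation}
\lim_{N\to\infty}\frac1N\Delta^2_{\hat L_Z}
=\frac12\sqrt{\frac{p_{\alpha\alpha}}{p_{xx}}}
=\frac{\rho_*^2}{\sqrt{1-4\rho_*^3/f}},
\end{equation}
which exceeds the mean-field value $\rho_*^2$.

We now show that the exceptional set cannot be removed. Let $F(\omega_L)$ be the
normalized area of $\{p<p_*\}$ on the sphere $\cM$. The level set $\{p=p_*\}$
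consists of the local maximum and a regular curve near $x=\omega_L-1$. Hence
$F=\omega_L-1+O(f)$ in $C^1$, and $F$ increases strictly for small $f$. Let
$\eta_N(\omega_L)$ be the normalized vector $\hat R\,\Pi_NV|0\rangle$ at
$\theta=0$. By (F2), $\|(\hat p/N-p_*)\eta_N\|\to0$.

The matrix $\hat p$ is tridiagonal with nonzero off-diagonal entries. Its
eigenvalues are thus simple and analytic for all real $\omega_L$. Suppose that,
for infinitely many $N$, at every point of some subinterval an eigenvector has
squared overlap greater than $1/2$ with $\eta_N$. That eigenvector is unique, so
by continuity its index $j_N$ in the ordered spectrum is constant on the
subinterval. Its eigenvalue is $Np_*+o(N)$. The eigenvalue distribution of
$\hat p/N$ converges to the distribution of $p$ (appendix~\ref{APPA}). Thus
$j_N/N\to F(\omega_L)$ at every point of the subinterval, which is impossible
because $F$ is not constant.

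Let $O_N$ be the open set of frequencies at which all squared overlaps are below
$1/2+1/N$. We have shown that $O_N$ meets any given subinterval for all large
$N$. By Baire's theorem, $\bigcap_{N_0}\bigcup_{N\ge N_0}O_N$ is a dense
$G_\delta$ set.

The propagator over one period is $e^{-2\pi i\hat p/\omega_L}$. Its eigenvectors
are those of $\hat p$, unless two eigenvalues differ by $l\omega_L$ with an
integer $l\neq0$. Such a relation cannot hold identically, since the spectrum is
simple at $\omega_L=0$. By analyticity, only countably many frequencies have to
be discarded.

\begin{theorem}\label{T3}
For the model (\ref{dimer}) with small $f>0$, there is a dense $G_\delta$ set of
frequencies at which
\begin{equation}
\liminf_{N\to\infty}\ \max_{\Psi}|\langle\Psi(0),\eta_N\rangle|^2\le\frac12,
\end{equation}
where the maximum is over all normalized Floquet states. The frequencies at which
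the orbit carries no Floquet condensate thus form an uncountable dense set of
Hausdorff dimension zero.
\end{theorem}

\section{Summary and Outlook}\label{SUM}

Complete condensation of a many-boson Floquet state does not require a solvable
model. For finitely many modes and general interactions, it holds on strongly
stable mean-field orbits at typical parameters. The quasienergy per particle
tends to its mean-field value, as it also does in the harmonic model, while
variances retain a many-body correction. Avoided crossings do prevent
convergence to the Floquet-Bogoliubov vacuum at some frequencies, but along a
monotone family they do so only on a set of dimension zero.

Two questions remain open. Our counting of levels uses the polynomial growth of
$\dim\mathcal H_N$, so it does not cover anharmonic systems with infinitely many
modes. Also, Theorem~\ref{T2}(c) concerns almost every waveform. For a
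prescribed strong drive, such as the sinusoidal one of Refs.~\cite{GH,SH},
condition (\ref{mono}) has still to be checked.

\appendix

\section{Operator estimates at large particle number}\label{APPA}

Each $a_{sj}/\sqrt N$ is bounded between neighboring particle-number sectors,
which gives $\|\hat p\|\le CN$. In Wick's theorem every contraction carries a
factor $1/N$. In a commutator the uncontracted terms cancel, and the single
contractions give the Poisson bracket. This is (F1).

Consider a monomial with $k$ factors belonging to the modes $j\ge1$. In the
occupation-number basis it acts as $N^{1-k/2}$ times a monomial of degree $k$ in
$b,b^\dagger$, times factors $\sqrt{c_s-(\cN_s+n')/N}$ with bounded integers
$n'$. Here $\cN_s$ counts the depleted particles of species $s$. Expand the
roots by Taylor's formula on the subspace $\cN\le\frac12\min_sN_s$. The term of
order $j$ is $N^{-l/2}$, with $l=k+2j-2$, times a polynomial of degree at most
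$l+2$ and parity $(-1)^l$. The remainder obeys (\ref{exp}). On the complementary
subspace, $1\le(C\cN/N)^{k'}$ for every $k'$, so all terms there obey
(\ref{exp}) as well. This is (F2).

For (F3) we use coherent states as in Ref.~\cite{Lieb}. For one species define
\begin{equation}
T(p)=\binom{N_s+d_s}{d_s}\int p(\sqrt{c_s}\varphi)\,
|\varphi^{\otimes N_s}\rangle\langle\varphi^{\otimes N_s}|\,d\varphi,
\end{equation}
with the normalized measure on the unit sphere. Schur's lemma gives $T(1)=1$.
Insert this identity, for $N_s+k$ particles, between $k$ annihilation operators
on the left and $k$ creation operators on the right. The antinormally ordered
monomial then equals $N^k[1+O(1/N)]$ times $T$ of the corresponding monomial in
$z$. Normal ordering changes it by $O(N^{k-1})$. Taking products over the
species gives $\hat p=NT(p)+O(1)$ in norm. Since $T$ preserves positivity, (F3)
follows.

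Wick's theorem also gives $(\hat p/N)^k=T(p^k)+O(1/N)$. The normalized trace of
$T(p^k)$ is the mean of $p^k$ over $\cM$. This proves the convergence of
eigenvalue distributions used in Sec.~\ref{STEER}.

\section{Velocities of the quasienergies}\label{APPB}

Define $B_N=\dk\hat g+i[K_N,\hat y]$. By (F1), $B_N=\hat q+O(1)$. Applying (F3)
to $q-\gamma|\zeta|^2$ gives
\begin{equation}\label{coer}
B_N\ge\gamma\cN-C
\end{equation}
on the whole of $\mathcal H_N$. Since $g$ and $y$ are centered, (F2) shows that
on vectors with bounded $\cN$ the operator $B_N$ converges, locally uniformly in
$(\kappa,\theta)$, to
$B_\infty=\dk\hat g^{(0)}+i[\hat g^{(0)}-i\dt,\hat y^{(0)}]$. By (F1),
$B_\infty$ differs from $\hat q^{(0)}$ by a scalar.

We first study the limiting problem. Differentiating (\ref{K0}) gives
\begin{equation}\label{Bt}
\tilde B\equiv V^\dagger B_\infty V=\dk K_0+i[K_0,Y],\qquad
Y=V^\dagger\hat y^{(0)}V+iV^\dagger\dk V,
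\end{equation}
where $Y$ is quadratic. Write the number-conserving part of $\tilde B$ as
$\beta(\theta)+b^\dagger\mu(\theta)b$. We have $V^\dagger bV=Ub+U'b^\dagger$
with $U^\dagger U\ge1$. By (\ref{mono}), the classical quadratic form of
$\tilde B$ is at least $\gamma|U\zeta+U'\zeta^*|^2$. Averaging over
$\zeta\to e^{i\alpha}\zeta$ gives $\mu\ge\gamma$.

Let $\chi$ satisfy $\av{\chi,\cN\chi}<\infty$, and suppose that its components
$\chi_k$ in the sectors $\cN=k$ solve $K_0\chi_k=\lambda\chi_k$ with a common
real $\lambda$. The commutator in (\ref{Bt}) has no matrix elements between
these components, and $\dk K_0$ conserves $\cN$. The choice $\chi=|0\rangle$
shows that $\overline\beta=\dk\varepsilon_1$. Since $\|\chi_k(\theta)\|$ is
constant in time,
\begin{equation}\label{lim}
\av{\chi,\tilde B\chi}=\sum_k\av{\chi_k,(\dk K_0)\chi_k}
\ge\sum_k(\dk\varepsilon_1+\gamma k)\|\chi_k\|^2.
\end{equation}
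In the sector $k=1$ this gives $\dk\nu_j\ge\gamma$ almost everywhere. The
$\nu_j$ are locally Lipschitz, so they increase strictly.

We now prove (\ref{vel}). Suppose that it fails along a sequence $N\to\infty$,
with $\kappa_N\to\kappa\in J$, eigenfunctions $v_N$, and eigenvalues
$\ell_N\in(-\frac12,\frac12)$. Each $v_N(\theta)$ has norm one and is orthogonal
to $\psi(\theta)$. Hence
\begin{equation}\label{veq}
K_Nv_N=(\Lambda_N+\ell_N)v_N+Xv_N,\qquad \langle v_N,(\dk P)v_N\rangle=0.
\end{equation}
It follows that $\av{v_N,[K_N,\hat y]v_N}=O(N^{1-n})$. Since
$\dk\Lambda_N=\dk\varepsilon_1+O(1/N)$ and $\dk X\to0$, the failure of
(\ref{vel}) implies
\begin{equation}\label{up}
\limsup_N\av{v_N,B_Nv_N}\le\dk\varepsilon_1(\kappa)+\gamma/2.
\end{equation}
By (\ref{coer}), $\av{v_N,\cN v_N}$ is then bounded.

By (\ref{veq}) and (F2), each occupation-number component of $v_N$ has a bounded
time derivative. Along a subsequence, all components converge uniformly and
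$\Lambda_N+\ell_N\to\lambda$. The subspaces $\cN\le k$ are finite dimensional,
so the bound on $\cN$ gives convergence in the extended norm. The limit $v$ is
normalized, has $\av{v,\cN v}<\infty$, and by (\ref{quasi}) is orthogonal to
$V|0\rangle$ at almost every time.

Testing (\ref{veq}) against smooth periodic functions with bounded $\cN$ shows
that $(\hat g^{(0)}-i\dt)v=\lambda v$ weakly. By density, this extends to test
functions with all moments of $\cN$ finite. Therefore $\chi=V^\dagger v$
satisfies the assumptions of (\ref{lim}), with $\chi_0=0$, and
\begin{equation}\label{low}
\av{v,B_\infty v}\ge\dk\varepsilon_1(\kappa)+\gamma.
\end{equation}

Finally, let $w$ be the projection of $v$ onto $\cN\le k$. Since $B_N+C\ge0$,
\begin{equation}
\av{v_N,(B_N+C)v_N}\ge2\,\mathrm{Re}\av{v_N,(B_N+C)w}-\av{w,(B_N+C)w}.
\end{equation}
Let $N\to\infty$ and then $k\to\infty$, using $\pm B_\infty\le C(\cN+1)$. This
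gives $\liminf_N\av{v_N,B_Nv_N}\ge\av{v,B_\infty v}$. Now (\ref{up}) contradicts
(\ref{low}), and (\ref{vel}) is proved.

\end{document}
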